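\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{H^{\rm ess}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness classes for non-local parabolic equations.\\ Exact criteria and applications}
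\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a solution of $u_t=\cL u$, with $\cL$ a L\'evy operator, may grow before the Cauchy problem loses uniqueness. For one-dimensional or isotropic operators, with no regularity assumption on the L\'evy measure, we give a necessary and sufficient condition on an admissible convex weight $\Phi$ for uniqueness in the class $|u|\le C\e^{\Phi}$. For compactly supported kernels and the usual fast decaying ones it becomes $\int^\infty\dd r/H'(\Phi'(r))=\infty$, where $H$ is the large deviation Hamiltonian. This extends T\"acklind's theorem to non-local diffusion. We also prove a sharp test for non-symmetric kernels in any dimension, whose uniqueness part allows variable coefficients, and Widder's theorem for every L\'evy operator.

\medskip
\noindent\textbf{R\'esum\'e}

Nous caract\'erisons les classes d'unicit\'e convexes pour l'\'equation $u_t=\cL u$, o\`u $\cL$ est un op\'erateur de L\'evy unidimensionnel ou isotrope. Pour les noyaux usuels, le crit\`ere est un test int\'egral qui g\'en\'eralise celui de T\"acklind. Nous traitons aussi les noyaux non sym\'etriques et \'etendons le th\'eor\`eme de Widder \`a tout op\'erateur de L\'evy.
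\end{abstract}

\noindent\textit{Keywords:} non-local diffusion, uniqueness class, large deviations, L\'evy operators.\\
\textit{MSC:} 47G20, 35A02, 60F10, 31A05.

\section{Introduction}

This paper deals with unbounded solutions of
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=\cL u:=\tr(AD^2u)+B\cdot Du+\int_{\R^N}\big\{u(x+y)-u(x)-(Du(x)\cdot y)\one_{\{|y|<1\}}\big\}\dd\mu(y),
\end{equation}
where $A\ge0$, $B\in\R^N$ and $\int(1\wedge|y|^2)\dd\mu<\infty$. The Hamiltonian, the Lagrangian and the rate function of the equation are
\begin{gather*}
H(p)=Ap\cdot p+B\cdot p+\int\big(\e^{p\cdot y}-1-(p\cdot y)\one_{\{|y|<1\}}\big)\dd\mu(y),\\
L(q)=\sup_p\{p\cdot q-H(p)\},\qquad I(x,t)=tL(x/t).
\end{gather*}

Br\"andle and Chasseigne \cite{BC} used $I$ to bound the distance between a bounded solution $u$ and the solution $u_R$ of the Dirichlet problem in the ball of radius $R$. Their estimate measures the influence of infinity on the solution. They take uniqueness as an assumption, and close by pointing out a link between their rates and optimal growth classes. We answer the question behind this link: \emph{for exactly which growth does infinity have no influence?} In other words, in which classes is every solution with bounded initial data the limit of the $u_R$?

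\medskip
\noindent\textbf{The local case -} For the heat equation the answer is classical. Tychonoff \cite{Ty} found non-zero solutions with zero initial data. T\"acklind \cite{Ta} located the threshold: for non-increasing $\tau$, the bound $|u|\le C\exp(|x|^2/4\tau(|x|))$ implies uniqueness if and only if
\begin{equation}\label{tau}
\int^\infty\frac{\tau(r)}{r}\dd r=\infty .
\end{equation}
Widder \cite{Wi} proved that nonnegative solutions are always unique. A direct use of large deviation bounds only reaches constant $\tau$. Thus the threshold lies beyond the growth for which convolution with the heat kernel makes sense.

\medskip
\noindent\textbf{Earlier non-local results -} Uniqueness classes of the type $\exp(c|x|\ln|x|)$ for difference equations go back to the duality method of Gelfand and Shilov \cite{GS}. For $u_t=J*u-u$, with $J$ radial and with support the unit ball, Br\"andle, Chasseigne and Ferreira \cite{BCF} proved uniqueness for $c<1$, and non-existence of nonnegative solutions for data growing with $c>1$. They also treat Gaussian and slowly decaying kernels; see \cite{AI} as well. On graphs, Huang \cite{Hu} obtained uniqueness for small $c$ and a counterexample for large $c$. Huang, Keller and Schmidt \cite{HKS} proved an integral test when the jump size decays fast enough at infinity. Widder's theorem is known for the fractional Laplacian \cite{BPSV,BSV} and for a class of heavy-tailed kernels \cite{GQSV}.

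For the discrete Laplacian on $\mathbb Z$, the problem can be reduced to the Denjoy--Carleman theorem, because the equation can be solved by recursion in $x$. There is no such recursion for a general kernel, and to our knowledge no necessary and sufficient condition was known.

\medskip
\noindent\textbf{Notations -} We write $\D$ for the unit disc, $B(x,r)$ for balls, $a_+=\max(a,0)$, and $f\asymp g$ if $f/g$ lies between two positive constants. The density of $\mu$, if any, is $J$, and $\mu^1$ is the restriction of $\mu$ to $\{|y|\ge1\}$. Complex frequencies are written $p=s+i\xi$. Constants $c,C>0$ may change from line to line.

\medskip
\noindent\textbf{Main results -} Let $\Phi$ be a convex weight satisfying Hypothesis 2 below, and let $\Psi$ be its Legendre transform. Our central result is Theorem \ref{thm:main}. If $\cL$ is one-dimensional or isotropic, then uniqueness holds in the class $|u|\le C\e^\Phi$ if and only if there is no non-zero subharmonic function $v$ with
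\[
0\le v(p)\le\big(\re H(p)-\Psi(\re p)\big)_+ .
\]
The measure $\mu$ may be singular, atomic or lacunary. We then obtain the following.

\begin{enumerate}
\item \textit{An explicit test} (Theorem \ref{thm:test}). If $HH''/(H')^2$ has a limit in $(0,2)$, the criterion becomes, in the isotropic case,
\begin{equation}\label{test0}
\int^\infty\frac{\dd r}{H'(\Phi'(r))}=\infty .
\end{equation}
That is, the characteristic $\dot r=H'(\Phi'(r))$ must not reach infinity in finite time. This covers all compactly supported kernels, the intermediate kernels listed in \cite{BC}, and the heat equation.

\item \textit{Non-symmetric kernels} (Theorem \ref{thm:aniso}, Corollary \ref{cor:tau}). In any dimension, for every compactly supported $\mu$ that allows jumps in all directions, and for many other kernels, the bound
\[
|u(x,t)|\le C\exp I\big(x,\tau(|x|)\big),
\]
with $\tau$ slowly decreasing, implies uniqueness if and only if \eqref{tau} holds. So, when growth is measured by the rate function, the test does not depend on the kernel. The uniqueness part holds for variable coefficients.

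\item \textit{Critical kernels} (Theorem \ref{thm:crit}). For $J(y)=|y|^{\alpha-1}\e^{-|y|}$ on $\R$, the test \eqref{test0} is exact if $\alpha>1$. It is replaced by a different test if $\alpha=1$, and there is no threshold if $\alpha<1$.

\item \textit{Nonnegative solutions} (Theorem \ref{thm:widder}). They are unique for every L\'evy operator.
\end{enumerate}

The use of Phragm\'en--Lindel\"of conditions for equations with constant coefficients goes back to Ehrenpreis \cite{Eh} and H\"ormander \cite{Ho}. Here the symbol is transcendental and its level sets may branch infinitely often. We deal with this in two ways. Non-zero solutions with zero data are built from the singular inner factor of $\e^{-H}$ on an analytic disc, which extends the usual Laplace transform construction of Tychonoff solutions. Conversely, a subharmonic function is extracted from any such solution through its flux across a point, a variant of the Carleman transform.

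\medskip
\noindent\textbf{Organization -} Section \ref{s:prel} fixes the hypotheses, and Section \ref{s:crit} proves the general criterion. Sections \ref{s:reg}, \ref{s:aniso} and \ref{s:exp} treat regular, non-symmetric and critical kernels. Section \ref{s:further} contains examples, Widder's theorem and the cases left open.

\section{Preliminaries}\label{s:prel}

\subsection{Solutions and uniqueness classes}

We split the operator as
\begin{equation}\label{split}
\cL u(x)=\cL^0u(x)+\int u(x+y)\dd\mu^1(y),\qquad|\cL^0u(x)|\le C\|u\|_{C^2(B(x,1))}.
\end{equation}

\begin{definition}
A \emph{solution} is a continuous function $u$ on $\R^N\times[0,T]$ such that $\int|u(x+y,t)|\dd\mu^1(y)$ is integrable on compact sets and \eqref{eq} holds in the sense of distributions. It is a \emph{null solution} if $u(\cdot,0)=0$. A positive function $W(x)$ \emph{defines a uniqueness class} if, for every $T>0$, the only null solution with $|u|\le CW$ is $u=0$.
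\end{definition}

A null solution, extended by zero, is a solution for $t<T$. Convolving it with mollifiers supported in $B(0,\eps)\times(0,\eps)$ gives smooth null solutions that converge to it locally uniformly.

For a unit vector $\nu$, the operator $\cL$ acts on functions of $\nu\cdot x$ as a one-dimensional L\'evy operator $\cL_\nu$, with Hamiltonian $p\mapsto H(p\nu)$. In dimension one, $H$ is convex on $\R$, $H(0)=0$, and $H$ is holomorphic in the open strip where it is finite. Its definition gives
\begin{equation}\label{ridge}
\re H(s+i\xi)\le H(s),\qquad|H''(s+i\xi)|\le H''(s).
\end{equation}

\subsection{Weights}

The general criterion uses two assumptions.

\medskip
\textbf{Hypothesis 1.} Either $N=1$, or $\cL$ commutes with all orthogonal transformations. In the second case $H(p)$ stands for $H(pe_1)$ when $p\in\C$, the weight $\Phi$ is even, and $\Phi(x)$ stands for $\Phi(|x|)$.

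\medskip
\textbf{Hypothesis 2.} The weight $\Phi:\R\to[0,\infty)$ is convex and $C^1$, with $\Phi(0)=0$. Writing $\Phi_\eps(x)=\eps\Phi(x/\eps)$,
\begin{equation}\label{adm}
\lim_{|x|\to\infty}\frac{x\Phi'(x)-\Phi(x)}{\ln|x|}=\infty,\qquad\int\e^{\Phi_\eps(y)}\dd\mu^1(y)<\infty\quad\text{for all }\eps>0.
\end{equation}

The first condition is a weak form of strict convexity. The second makes the non-local term converge, and is void if $\mu$ has compact support. If $\Phi$ satisfies Hypothesis 2, so does every $\Phi_\eps$.

By \eqref{adm}, the range of $\Phi'$ is an open interval $\Sigma=(\beta_-,\beta_+)$ containing $0$. We set
\[
S=\{p\in\C:\re p\in\Sigma\},\qquad S^+=S\cap\{\re p>0\},\qquad\Psi(s)=\sup_x\{sx-\Phi(x)\}.
\]
Then $\Psi\ge0$, $\Psi(0)=0$ and $\Psi(\Phi'(x))=x\Phi'(x)-\Phi(x)$. The Legendre transform of $\Phi_\eps$ is $\eps\Psi$, so $\Phi_\eps$ decreases with $\eps$. On $S$ we write $\Psi$ for $\Psi(\re p)$.

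\begin{lem}\label{lem:abs}
Under Hypotheses 1 and 2, $\Psi(s)/(1+|s|)\to\infty$ at both ends of $\Sigma$, and $\int\e^{sy_1}\dd\mu^1\le C\e^{\Psi(s)}$. Moreover, if $0<\eps'<\eps$ and $m>0$,
\begin{equation}\label{abs}
\sup_{|z|\le m}\Phi_\eps(x+z)+m\ln(2+|x|)\le\Phi_{\eps'}(x)+C .
\end{equation}
\end{lem}

\begin{proof}
At a finite end of $\Sigma$ the first claim follows from \eqref{adm}, and at an infinite end from the finiteness of $\Phi$. The second follows from $sy_1\le\Psi(s)+\Phi(y)$. Finally, with $s=\Phi'((x+z)/\eps)$,
\[
\Phi_{\eps'}(x)\ge sx-\eps'\Psi(s)=\Phi_\eps(x+z)-sz+(\eps-\eps')\Psi(s),
\]
and $\Psi(s)/(|s|+\ln|x|)\to\infty$ as $|x|\to\infty$.
\end{proof}

\subsection{Function theory}

We use the following classical facts, see \cite{Ko}.

A holomorphic function $f$ on $\D$ with positive real part has finite non-tangential limits $f^*$ almost everywhere, and $\re f^*$ and $\ln(1+|f^*|)$ are integrable. A positive harmonic function is the Poisson integral $P[g]$ of some $g\in L^1$ if and only if its restrictions to the circles $|\zeta|=r$ are uniformly integrable. We then call it \emph{quasi-bounded}. For real $g\in L^1$ there is an \emph{outer} function $G$ with $\ln|G|=P[g]$. By \emph{Privalov's theorem}, a holomorphic function with non-tangential limit $0$ on a set of positive measure vanishes identically.

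In the half-plane $\{\re z>0\}$, the boundary set $\{i\xi:|\xi|\ge|z|\}$ has harmonic measure at least $1/4$ at $z$. Hence, for $g\ge0$ non-decreasing,
\begin{equation}\label{poisson}
\int^\infty\frac{g(\xi)}{\xi^2}\dd\xi<\infty\quad\Longrightarrow\quad g(|z|)\le4P[g(|\cdot|)](z)<\infty .
\end{equation}

\section{Theoretical criterion}\label{s:crit}

This section is devoted to the following result. The explicit tests will be drawn from it and from its proof.

\begin{theorem}\label{thm:main}
Assume Hypotheses 1 and 2. Then $\e^\Phi$ defines a uniqueness class if and only if $v=0$ is the only subharmonic function on $S$ such that
\begin{equation}\label{crit}
0\le v\le(\re H-\Psi)_+ .
\end{equation}
If this fails, then for each $T>0$ there is a smooth solution on $\R^N\times\R$ which vanishes for $t\le0$, does not vanish identically at time $T$, and is $O(\e^{\Phi_M})$ for every $M>0$ on bounded time intervals.
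\end{theorem}

\subsection{Construction of null solutions}

The next statement does not require $\Psi$ to be convex, which will be useful in Section \ref{s:aniso}.

\begin{proposition}\label{prop:null}
Let $N=1$ and $0<\beta\le\infty$. Let $\Psi:[0,\beta)\to[0,\infty)$ be continuous, with
\begin{equation}\label{gauge}
\lim_{s\to\beta}\frac{\Psi(s)}{1+s}=\infty,\qquad\int\e^{sy}\dd\mu^1(y)\le C\e^{\Psi(s)}.
\end{equation}
Let $\gamma$ be holomorphic in $\D$ with $0<\re\gamma<\beta$. Assume that $\Psi(\re\gamma)$ has a harmonic majorant, and that $\re H(\gamma)$ is positive and not quasi-bounded. Then for each $T>0$ there is a smooth solution on $\R\times\R$ with $u=0$ for $t\le0$, $u(0,T)\ne0$, and
\[
|u(x,t)|\le C_M\exp\sup_{0\le s<\beta}\{sx-M\Psi(s)\}\qquad\text{for all }M>0,\ t\le M .
\]
\end{proposition}

\begin{proof}
The means of $\Psi(\re\gamma)$ on circles are bounded. By Fatou's lemma, $\re\gamma^*<\beta$ almost everywhere and $\Psi(\re\gamma^*)\in L^1$. By \eqref{gauge}, $\re\gamma$ is uniformly integrable on circles. Therefore $\e^{x\gamma}$ is outer for every real $x$.

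The function
\[
g=\Psi(\re\gamma^*)+\re H(\gamma^*)+\ln(1+|\gamma^*|)+\ln(1+|H(\gamma^*)|)
\]
is nonnegative and integrable. If $n_j\to\infty$ fast enough, $\tilde g=\sum_j(g-n_j)_+$ is integrable too, and $\tilde g\ge Mg-C_M$ for every $M$. Let $G$ be outer with $\ln|G|=-P[\tilde g]$. For integers $k\ge1$ define
\[
u_k(x,t)=\int_{|\zeta|=1}\zeta^k\,G^*\,\e^{x\gamma^*+tH(\gamma^*)}\,|\mathrm d\zeta| .
\]
By the choice of $\tilde g$, $u_k$ satisfies the stated bound and can be differentiated any number of times under the integral. By \eqref{split} and \eqref{gauge}, $\cL$ can also be applied under the integral. Since $\cL\e^{px}=H(p)\e^{px}$, each $u_k$ is a smooth solution.

The function $G\e^{x\gamma}$ is outer with bounded boundary values, so it is bounded in $\D$. For $t\le0$ we also have $|\e^{tH(\gamma)}|\le1$. The mean value property then gives $u_k(x,t)=0$ for $t\le0$.

Suppose that $u_k(0,T)=0$ for all $k\ge1$. Then $G^*\e^{TH(\gamma^*)}$ is the boundary value of a bounded holomorphic function $f$. The bounded functions $f\e^{-TH(\gamma)}$ and $G$ have the same boundary values, so they coincide. Hence
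\[
T\re H(\gamma)\le\ln\|f\|_\infty+P[\tilde g],
\]
and $\re H(\gamma)$ is quasi-bounded, a contradiction. So the real or imaginary part of some $u_k$ is the required solution.
\end{proof}

\subsection{The flux of a null solution}

In this subsection Hypotheses 1 and 2 hold, and $u$ is a null solution with $|u|\le C\e^\Phi$ and $u(\cdot,T)\not\equiv0$. We first reduce to dimension one, by the classical transmutation through the wave equation.

\begin{lem}\label{lem:red}
There is a smooth null solution of the one-dimensional equation with Hamiltonian $H$, still denoted by $u$, such that $u(\cdot,T)\not\equiv0$ and
\begin{equation}\label{ubound}
\|u(\cdot,t)\|_{C^2([x-3,x+3])}\le\frac{C}{1+x^2}\,\e^{\Phi_{1/2}(x)},\qquad x\in\R,\ 0\le t\le T .
\end{equation}
\end{lem}

\begin{proof}
We mollify $u$. If $N=1$, \eqref{abs} gives the result.

In the isotropic case, choose $x_0$ with $u(x_0,T)\ne0$. For smooth $w$ on $\R^N$, let $Kw(r)$ be the value, at the point $x_0$ and time $r\in\R$, of the solution of the wave equation with data $(w,0)$. The Kirchhoff--Poisson formulas give
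\begin{equation}\label{kirch}
|\partial_r^jKw(r)|\le C_j(1+|r|)^N\|w\|_{C^{N+j}(\overline B(x_0,|r|))}.
\end{equation}
The map $K$ sends $\e^{i\xi\cdot x}$ to $\e^{i\xi\cdot x_0}\cos(r|\xi|)$, and $H(i\xi)=H(\pm i|\xi|e_1)$. By Fourier inversion, $K\cL w=\cL_{e_1}Kw$ for $w\in C_c^\infty$. Using cut-offs, \eqref{kirch}, \eqref{abs} and dominated convergence, this identity extends to $w=u(\cdot,t)$, all of whose derivatives are $O(\e^{\Phi(|x|+1)})$. So $Ku$ is a null solution for $\cL_{e_1}$, with $Ku(0,T)=u(x_0,T)$. It satisfies \eqref{ubound} by \eqref{kirch} and \eqref{abs}.
\end{proof}

Fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and let $\chi_a=\chi(\cdot-a)$. With $\hat f(p)=\int\e^{-px}f(x)\dd x$, define the flux across $a$ and its transform by
\[
f_a=\cL(\chi_au)-\chi_a\cL u,\qquad F_a(p)=\int_0^T\e^{(T-t)H(p)}\hat f_a(p,t)\dd t .
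\]

\begin{lem}\label{lem:flux}
Each $F_a$ is holomorphic in $S$, and
\begin{equation}\label{cocycle}
F_b(p)-F_a(p)=\int\e^{-px}(\chi_a-\chi_b)(x)\,u(x,T)\dd x .
\end{equation}
Moreover, with $C$ independent of $a\in\R$ and of $p=s+i\xi\in S$,
\begin{equation}\label{Fbound}
|F_a(p)|\le C\e^{\Phi_{1/3}(a)-sa+|s|}+C\e^{T(\re H(p))_+-\Psi(s)/4}.
\end{equation}
\end{lem}

\begin{proof}
We first show that, for $a\in\R$ and $s\in\Sigma$,
\begin{equation}\label{fbound}
\int\e^{-sx}|f_a(x,t)|\dd x\le C\e^{\Phi_{1/3}(a)-sa+\Psi(s)/12}.
\end{equation}
The part of $f_a$ that comes from $\cL^0$ is supported in $[a-2,a+2]$ and bounded by $C\e^{\Phi_{1/3}(a)}$. It satisfies \eqref{fbound} because $2|s|\le\Psi(s)/24+C$. The remaining part is
\[
\int\big(\chi_a(x+y)-\chi_a(x)\big)u(x+y,t)\dd\mu^1(y).
\]
The integrand vanishes unless the segment from $x$ to $x+y$ meets $[a-1,a+1]$. For fixed $y$, this confines $x$ to an interval of length $|y|+2$, and $x+y=a+\theta y+\eta$ with $\theta\in[0,1]$ and $|\eta|\le1$. Hence
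\[
\e^{-sx}|u(x+y,t)|\le C\exp\big(|s|-sa+(1-\theta)sy+\Phi_{1/2}(a+\theta y)\big).
\]
By convexity and Young's inequality,
\begin{align*}
\Phi_{1/2}(a+\theta y)&\le\Phi_{1/3}(a)+\Phi_{1/6}(\theta y)\le\Phi_{1/3}(a)+\theta\,\Phi_{1/24}(y),\\
(1-\theta)sy&\le(1-\theta)\Phi_{1/24}(y)+\Psi(s)/24 .
\end{align*}
Since $\int(|y|+2)\e^{\Phi_{1/24}(y)}\dd\mu^1<\infty$ by \eqref{adm} and \eqref{abs}, we get \eqref{fbound}. In particular $F_a$ is holomorphic in $S$.

The function $w=(\chi_a-\chi_b)u$ has compact support in $x$, vanishes at $t=0$, and satisfies $w_t-\cL w=f_b-f_a$. Thus $\hat w_t-H\hat w=\hat f_b-\hat f_a$, which gives \eqref{cocycle}.

Given $p$, choose $b$ with $\Phi_{1/3}'(b)=s$. The convex function $x\mapsto\Phi_{1/3}(x)-sx$ takes its minimum $-\Psi(s)/3$ at $b$. So by \eqref{fbound}, $|F_b(p)|$ is bounded by the second term of \eqref{Fbound}. Between $a$ and $b$ the same convex function is at most $\Phi_{1/3}(a)-sa$. So by \eqref{ubound}, the integral in \eqref{cocycle} is bounded by the first term.
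\end{proof}

\begin{proposition}\label{prop:v}
There is a subharmonic function $v\not\equiv0$ on $S$ with $0\le v\le(T\re H-\Psi/8)_+$.
\end{proposition}

\begin{proof}
Assume there is none, and fix $a>1$. Since $(a-1)s\le\Psi(s)/8+C_a$, estimate \eqref{Fbound} gives a constant $M_a$ such that
\[
|\e^{(a-1)p}F_a(p)|\le M_a\exp\,(T\re H-\Psi/8)_+\quad\text{in }S^+ .
\]
The subharmonic function $v=\big(\ln|\e^{(a-1)p}F_a/2M_a|\big)_+$ vanishes near the imaginary axis, by \eqref{ridge}. Extended by zero, it is subharmonic in $S$ and satisfies the bound in the statement. Hence $v=0$, that is,
\begin{equation}\label{Fgood}
|F_a(p)|\le2M_a\e^{-(a-1)s}\quad\text{in }S^+ .
\end{equation}

Take $\phi\in C_c^\infty(\R)$, let $\Theta(p)=\int\phi(x)\e^{px}\dd x$, and for any real $a$ set
\[
\ell_a=\frac1{2\pi}\int_\R F_a(s+i\xi)\,\Theta(s+i\xi)\dd\xi .
\]
By Cauchy's theorem, \eqref{Fbound} and \eqref{ridge}, $\ell_a$ does not depend on $s\in\Sigma$. By \eqref{cocycle} and Fourier inversion, $\ell_a-\ell_{-a}=\int u(x,T)\phi(x)\dd x$ for large $a$. We claim that $\ell_a\to0$ as $a\to+\infty$.

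\textsc{Case 1:} $\beta_+=\infty$. Let $s\to\infty$ and use \eqref{Fgood}. This gives $\ell_a=0$ as soon as $a-1>\max\supp\phi$.

\textsc{Case 2:} $\beta_+<\infty$. By \eqref{Fgood}, $F_a$ is bounded in $S^+$, so it has non-tangential limits $F_a^*$ almost everywhere on the line $\re p=\beta_+$. Apply Privalov's theorem to $\e^{-H}$. It shows that almost every point of this line is the non-tangential limit of a sequence on which $\re H$ is bounded above. Along such a sequence $\Psi\to\infty$, so the second term of \eqref{Fbound} tends to zero. Thus
\[
|F_a^*|\le C\e^{\Phi_{1/3}(a)-\beta_+a}\quad\text{almost everywhere},
\]
with $C$ independent of $a$. Letting $s\to\beta_+$, dominated convergence gives a bound of the same form for $|\ell_a|$. Finally $\Phi_{1/3}(a)-\beta_+a\le\Phi_{1/3}(a)-a\Phi_{1/3}'(a)\to-\infty$.

This proves the claim. The same argument in the left half of $S$ gives $\ell_{-a}\to0$. As $\phi$ is arbitrary, $u(\cdot,T)=0$, a contradiction.
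\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that, for some $\eps>0$, a subharmonic function $v\not\equiv0$ satisfies $0\le v\le(\re H-\eps\Psi)_+$. We show that the solutions described in the theorem exist.

Let $\Omega$ be a component of $\{\re H>\eps\Psi\}$ on which $v\not\equiv0$. By \eqref{ridge} it does not meet the imaginary axis. Changing $x$ into $-x$ if necessary, we may assume $\Omega\subset S^+$. The function $\re H-\eps\Psi$ is superharmonic in $S$, so $\Omega$ is simply connected by the minimum principle.

Let $\gamma:\D\to\Omega$ be a conformal map. Then $\re H(\gamma)$ is a positive harmonic majorant of $\eps\Psi(\re\gamma)$. In particular $\gamma^*\in S\cap\partial\Omega$ almost everywhere, so $v(\gamma)$ has radial limit zero almost everywhere. If $\re H(\gamma)$ were quasi-bounded, $v(\gamma)$ would be uniformly integrable on circles. Its means would then tend to zero, and $v$ would vanish in $\Omega$. So $\re H(\gamma)$ is not quasi-bounded, and Proposition \ref{prop:null} provides the solutions. In the isotropic case we regard them as functions of $(x_1,t)$.

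With $\eps=1$, this proves the ``only if'' part and the last assertion.

Conversely, suppose that $\e^\Phi$ does not define a uniqueness class. Proposition \ref{prop:v} gives a function $v$ as above, with $\eps=1/(8T)$. So there is a null solution which is $O(\e^{\Phi_8})$ and non-zero at time $1$. We apply Proposition \ref{prop:v} again, now with $T=1$ and the weight $\Phi_8$, whose Legendre transform is $8\Psi$. We obtain $v\not\equiv0$ satisfying \eqref{crit}.\qed

\section{Compactly supported and intermediate kernels}\label{s:reg}

We now make the criterion explicit.

\subsection{Regular Hamiltonians}

\begin{definition}
Let $H$ be a one-dimensional Hamiltonian with $\beta:=\sup\{s:H(s)<\infty\}>0$. We call $H$ \emph{regular} if, as $s\uparrow\beta$,
\[
H(s)\to+\infty\qquad\text{and}\qquad\frac{H(s)H''(s)}{H'(s)^2}\to1+\kappa\quad\text{for some }\kappa\in(-1,1).
\]
\end{definition}

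The heat equation is regular with $\kappa=-1/2$. The next lemma covers compactly supported kernels and the kernels $\e^{-|y|^\alpha}$ ($\alpha>1$), $\e^{-|y|\ln|y|}$ and $\e^{-\e^{|y|}}$.

\begin{lem}\label{lem:ex}
In each of the following cases $s\mapsto H(s\nu)$ is regular, with $\kappa=0$:

\noindent{\rm(i)} $\rho:=\sup\{y\cdot\nu:y\in\supp\mu\}$ is positive and finite;

\noindent{\rm(ii)} for large $|y|$, $\mu$ has a density $J(y)\asymp\e^{-V(|y|)}$, where $V'(r)\to\infty$ and $r^2V''(r)\to\infty$.
\end{lem}

\begin{proof}
Take $r_0=\rho/2$ in case (i) and $r_0$ large in case (ii). For $j=0,1,2$, the $j$-th derivative of $H(s\nu)$ is equivalent to $\int_{|y|>r_0}(y\cdot\nu)^j\e^{sy\cdot\nu}\dd\mu$ as $s\to\infty$. Normalize $\one_{\{|y|>r_0\}}\e^{sy\cdot\nu}\dd\mu$ to a probability measure. It suffices to find numbers $r_s$ such that $y\cdot\nu/r_s\to1$ in $L^2$ for this measure.

In case (i), $r_s=\rho$ works. In case (ii), $|y|$ has a density comparable to a multiple of $r^{(N-1)/2}\e^{sr-V(r)}$. This function is log-concave, with maximum at a point $r_s\to\infty$. In the variable $r/r_s$, the second derivative of its logarithm tends to $-\infty$ uniformly on $[1/2,2]$. So $|y|/r_s\to1$ in $L^2$. Since $s|y|\ge sr_0\to\infty$, we also have $y/|y|\to\nu$ in probability.
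\end{proof}

For a regular $H$ and large $h$, let $\gamma(h)$ be the positive solution of $H(\gamma(h))=h$. Put $d(h)=h\gamma'(h)=(H/H')(\gamma(h))$. Then $hd'(h)/d(h)\to-\kappa$. Hence $d(h)\ge1/h$ for large $h$ and, locally uniformly in $\zeta>0$,
\begin{equation}\label{rv}
\frac{\gamma(h\zeta)-\gamma(h)}{d(h)}\to\ell(\zeta):=\int_1^\zeta t^{-\kappa-1}\dd t\qquad\text{as }h\to\infty .
\end{equation}

\begin{lem}\label{lem:inv}
Let $H$ be regular, and let $\Psi\ge0$ be continuous and non-decreasing on $[0,\beta)$ and satisfy \eqref{gauge}. If $\int^\infty\Psi(\gamma(h))h^{-2}\dd h<\infty$, then the conclusion of Proposition \ref{prop:null} holds.
\end{lem}

\begin{proof}
Let $H_h(w)=H(\gamma(h)+d(h)w)/h$. By \eqref{rv}, for real $w$ with $\kappa w<1$,
\[
H_h(w)\to\ell^{-1}(w)=(1-\kappa w)^{-1/\kappa},
\]
which is read as $\e^w$ if $\kappa=0$. By \eqref{ridge}, $|H(s+i\xi)|\le H(s)+|\xi|H'(s)+\xi^2H''(s)/2$ for $s$ near $\beta$. So the $H_h$ are locally bounded in $\{\kappa\re w<1\}$, and by Vitali's theorem they converge there locally uniformly.

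Since $|\kappa|<1$, $\ell$ maps a sector $\{|\arg\zeta|<\pi/2+2\eta\}$ injectively into $\{\kappa\re w<1\}$. By Rouch\'e's theorem, for large $h$ the function $H_h$ has a unique inverse branch close to $\ell$ on $\{1/2<|\zeta|<2,\ |\arg\zeta|<\pi/2+\eta\}$. These branches converge uniformly to $\ell$. By uniqueness, on the real axis they agree with the left-hand side of \eqref{rv}. So they glue together and extend $\gamma$ holomorphically to a half-plane $\{\re z>h_0\}$, where $H(\gamma(z))=z$.

The numbers $\re\ell(\e^{i\theta})$, $|\theta|\le\pi/2$, form a compact subset of $\ell((0,\infty))$. Thus, if $h_0$ is large,
\[
0<\gamma(|z|/C)\le\re\gamma(z)\le\gamma(C|z|).
\]
By \eqref{poisson}, $\Psi(\re\gamma)$ has a harmonic majorant in the half-plane. The function $\re H(\gamma(z))=\re z$ is not constant but has constant boundary values, so it is not quasi-bounded. We map the half-plane onto $\D$ and apply Proposition \ref{prop:null}.
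\end{proof}

\subsection{A bound valid for every kernel}

\begin{lem}\label{lem:bm}
Assume Hypotheses 1 and 2. Let $v$ be subharmonic, satisfy \eqref{crit}, and be positive at some $p_0\in S^+$. Then $H(s)\to\infty$ as $s\uparrow\beta_+$. Moreover, for every measurable function $q$ with $\Phi'(r)<q(r)<\beta_+$,
\[
\int^\infty\frac{q(r)-\Phi'(r)}{H(q(r))}\dd r<\infty .
\]
\end{lem}

\begin{proof}
Let $\Omega\subset S^+$ be the component of $\{\re H>\Psi\}$ that contains $p_0$. For $\re p_0<q<\beta_+$, run a planar Brownian motion from $p_0$ until it leaves $\Omega\cap\{\re p<q\}$. Let $X_q$ be the real part of the exit point. In this region $v$, $\Psi$ and $\re H$ lie between $0$ and $H(q)$, and $v=0$ on $\partial\Omega$. Optional stopping gives
\[
v(p_0)\le H(q)\,\Prob(X_q=q),\qquad\E\,\Psi(X_q)\le\re H(p_0).
\]
In particular $H(q)\ge c\Psi(q)\to\infty$.

For $s<q\le q'<\beta_+$, Jensen's inequality gives
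\[
\E(X_{q'}-s)_+\ge\E(X_q-s)_+\ge v(p_0)\frac{q-s}{H(q)} .
\]
We take $s=\Phi'(r)$ and $q=q(r)$, and use the identity
\begin{equation}\label{layer}
\Psi(s)=\int_0^\infty(s-\Phi'(r))_+\dd r,\qquad s\ge0 .
\end{equation}
It follows that the integral in the statement, taken over $\{r:\re p_0<q(r)\le q'\}$, is at most $\re H(p_0)/v(p_0)$. Now let $q'\uparrow\beta_+$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:test}
Assume Hypotheses 1 and 2, and that $H(s)$ and $H(-s)$ are regular. Then $\e^\Phi$ defines a uniqueness class if and only if
\begin{equation}\label{test}
\int_0^{\infty}\frac{\dd r}{1+|H'(\Phi'(r))|}=\infty\qquad\text{and}\qquad\int_{-\infty}^0\frac{\dd r}{1+|H'(\Phi'(r))|}=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that uniqueness fails. Theorem \ref{thm:main} gives a function $v$, which by symmetry we may assume non-zero on $S^+$. Lemma \ref{lem:bm} shows that $\beta_+=\beta$. For large $r$ take $h=H(\Phi'(r))$ and $q(r)=\gamma(2h)$. By \eqref{rv},
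\[
\frac{q(r)-\Phi'(r)}{H(q(r))}\sim\frac{\ell(2)d(h)}{2h}=\frac{\ell(2)}{2H'(\Phi'(r))}.
\]
So the first integral in \eqref{test} converges.

Conversely, suppose that one of the integrals converges, say the first. Then $\beta_+=\beta$. Near $\beta$ we have $1/H\le CH''/(H')^2$, so for $\sigma$ near $\beta$,
\[
\int_\sigma^\beta(s-\sigma)\frac{H'(s)}{H(s)^2}\dd s=\int_\sigma^\beta\frac{\dd s}{H(s)}\le\frac{C}{H'(\sigma)} .
\]
We put $\sigma=\Phi'(r)$, integrate in $r$ and use \eqref{layer}. This gives
\[
\int^\infty\frac{\Psi(\gamma(h))}{h^2}\dd h=\int^\beta\frac{\Psi(s)H'(s)}{H(s)^2}\dd s<\infty,
\]
and Lemma \ref{lem:inv} provides a non-zero null solution which is $O(\e^\Phi)$.
\end{proof}

\begin{remark}
If $\mu$ has compact support and charges both $\{y_1>0\}$ and $\{y_1<0\}$, then \eqref{adm} can be dropped. Indeed, the second half of the proof does not need it. For the first half, add to $\Phi$ a fixed weight that satisfies \eqref{adm} and has slope at most $1$. By Lemma \ref{lem:ex}(i) and its proof, this changes the integrands in \eqref{test} by a bounded factor.
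\end{remark}

\section{Non-symmetric kernels and variable coefficients}\label{s:aniso}

In this section $N$ is arbitrary and no symmetry is required. Hypotheses 1 and 2 are replaced by the following one.

\medskip
\textbf{Hypothesis 3.} $\int\e^{\beta|y|}\dd\mu^1<\infty$ for all $\beta>0$, and $\mu(\{y\cdot\nu>0\})>0$ for every unit vector $\nu$.

\medskip
By compactness, there is $\rho_0\in(0,1)$ such that $\mu(\{y\cdot\nu>2\rho_0\})\ge c$ for all $\nu$. As in \cite{BC}, we use the essential Hamiltonian $\Hess(p)=\int_{|y|>\rho_0}\e^{p\cdot y}\dd\mu$. It is log-convex, and
\[
\Hess(p)\ge c\,\e^{2\rho_0|p|},\qquad|H(p)-\Hess(p)|\le C(1+|p|^2)\e^{\rho_0|p|}.
\]
Hence $H\sim\Hess$ and $|p|\le C\ln H(p)$ as $|p|\to\infty$.

Let $\omega:\R\to[0,\infty)$ be continuous and non-decreasing, with $b\mapsto\omega(\e^b)$ convex on $[0,\infty)$ and $\omega(h)/\ln h\to\infty$. We measure growth by
\[
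W_\omega(x)=\int_{\R^N}\e^{p\cdot x-\omega(H(p))}\dd p,
\]
a weight that follows the anisotropy of the kernel.

\subsection{A maximum principle}

Fix $C_0>0$. We call an upper semicontinuous function $u$ on $\R^N\times[0,T)$ a \emph{subsolution} if it has the following property. Whenever $\phi\ge0$ is smooth and $u-\phi$ attains its maximum over some $\R^N\times(t_0,T)$, we have $\phi_t\le\cL'\phi$ at the maximum point, for some L\'evy operator $\cL'$ with Hamiltonian at most $C_0\Hess$.

The operator $\cL'$ may depend on the point. So, for suitable $C_0$, this includes classical and viscosity subsolutions of \eqref{eq} with bounded coefficients $A(x,t)$, $B(x,t)$ and measures $\mu_{x,t}\le C\mu$.

\begin{proposition}\label{prop:mp}
Assume Hypothesis 3 and $\int^\infty\omega(h)h^{-2}\dd h=\infty$. If $u$ is a subsolution with $u\le CW_\omega$ and $u(\cdot,0)\le0$, then $u\le0$.
\end{proposition}

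The proof is a descent through the level sets of $\Hess$. It is modelled on T\"acklind's iteration and on Bang's proof of the Denjoy--Carleman theorem \cite{Ba}. It uses Pr\'ekopa's theorem \cite{Pr}: the marginals of a log-concave function are log-concave.

\begin{proof}
\textsc{Step 1: the barriers.} Fix a large integer $k_0$. For $k\ge k_0$ let
\[
K_k=\{\Hess\le\e^k\},\qquad\psi_k=\frac{\omega(\e^{k-2})+\omega(\e^{k-3})}2,\qquad w_k(x)=\e^{-\psi_k}\int_{K_k}\e^{p\cdot x}\dd p .
\]
Put $V_k=\sum_{j\ge k}w_j$ and $W=V_{k_0}$. Since $\psi_k/k\to\infty$ and $K_k\subset B(0,Ck)$, the series $\sum\e^jw_j$ converges locally uniformly with all its derivatives. Outside $K_{k-1}$ we have $H\ge\e^{k-2}$, so $W_\omega\le CW$. We may therefore assume $u\le W$. Every operator $\cL'$ as above satisfies $\cL'w_k\le C_0\e^kw_k$.

Let $d_k=\psi_{k+1}-2\psi_k+\psi_{k-1}$. Then $d_k=(m_k+m_{k-1})/2$, where $m_k\ge0$ are the second differences of $\omega(\e^{k-2})$. Two summations by parts show that $\sum m_k\e^{-k}=\infty$. Call $k$ \emph{good} if $d_k\ge3$ and $d_{k+1}\ge3$. Every $k$ with $m_k\ge6$ is good, so
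\begin{equation}\label{good}
\sum_{k\text{ good}}(d_k-1)\e^{-k}=\infty .
\end{equation}

\textsc{Step 2: log-concavity.} The function $(p,b)\mapsto\e^{p\cdot x}\one_{\{\ln\Hess(p)\le b\}}$ is log-concave. By Pr\'ekopa's theorem,
\begin{equation}\label{prek}
\frac{w_{k+1}}{w_k}\le\e^{-d_k}\frac{w_k}{w_{k-1}} .
\end{equation}
For $k>k_0$ let $U_k=\{2V_k<W\}$. On $U_k$ we have $w_k<2w_{k-1}$. Otherwise \eqref{prek} would give $w_j\le w_{j+1}/2$ for all $j<k$, and hence $W-V_k\le w_k\le V_k$.

Since $K_{k-1}$ is a compact subset of the interior of $K_k$, the ratio $w_k/w_{k-1}$ tends to infinity with $|x|$. So $U_k$ is bounded. By \eqref{prek} again, $w_{j+1}\le2\e^{-d_k}w_j$ on $U_k$ for all $j\ge k$. Therefore, on $U_k$,
\begin{equation}\label{Uk}
V_{k+1}\le2\e^{-d_k}V_k,\qquad\text{and}\qquad\cL'V_k\le2C_0\e^kV_k\ \text{ if }d_k\ge3 .
\end{equation}

\textsc{Step 3: the descent.} Let $k$ be good, let $\lambda_k=2C_0\e^{k+1}$, and suppose that $u(\cdot,t_0)\le2V_{k+1}$. For $\eta>0$ consider
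\[
\phi=2\e^{\lambda_k(t-t_0)}V_{k+1}+\frac{\eta}{T-t}.
\]
For $t\ge t_0$ we have $u<\phi$ outside $U_{k+1}$, because $u\le W$. In $U_{k+1}$ we have $\phi_t>\cL'\phi$ by \eqref{Uk}. As $U_{k+1}$ is bounded, a positive supremum of $u-\phi$ would be attained in $U_{k+1}\times(t_0,T)$, which is impossible. Letting $\eta\to0$, we get $u\le2\e^{\lambda_k(t-t_0)}V_{k+1}$. It follows that
\[
u(\cdot,t)\le2V_k\qquad\text{for }0\le t-t_0\le(d_k-1)/\lambda_k,\quad t<T.
\]
Indeed, this comes from \eqref{Uk} on $U_k$ and from $u\le W$ elsewhere. If $k$ is not good, we pass from $k+1$ to $k$ at the same time $t_0$, using only $V_{k+1}\le V_k$.

At $t=0$ the inequality $u\le2V_n$ holds for every $n$. Fix $k$ and descend from $n$ to $k$. By \eqref{good}, the total time gained exceeds $T$ if $n$ is large. So $u\le2V_k$ on $\R^N\times[0,T)$. Finally, $V_k\to0$ pointwise as $k\to\infty$.
\end{proof}

\subsection{The sharp test}

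\begin{theorem}\label{thm:aniso}
Assume Hypothesis 3. If $\int^\infty\omega(h)h^{-2}\dd h=\infty$, then $W_\omega$ defines a uniqueness class for \eqref{eq}. The converse holds as soon as $s\mapsto H(s\nu)$ is regular for one unit vector $\nu$.
\end{theorem}

\begin{proof}
A mollification of a null solution which is $O(W_\omega)$ is $O(W_{\omega/2})$, because $|p|\le\omega(H(p))/2+C$. The first assertion follows from Proposition \ref{prop:mp}, applied to this mollification and to its opposite.

Suppose now that the integral converges. For $s\ge0$ let $h=\max(1,H(s\nu))$ and $\Psi(s)=\omega(2h)+\sqrt h$. Lemma \ref{lem:inv}, applied to $\cL_\nu$, gives a non-zero null solution with
\[
|u|\le C\sup_{s\ge0}\e^{s\nu\cdot x-\Psi(s)}.
\]
For large $s$, let $s'=\gamma(2h)$. By convexity, $H\le2h$ on the convex hull of $s'\nu$ and $B(0,1)$. This hull contains the ball with centre $s\nu$ and radius $1-s/s'$. The radius is at least $h^{-2}$, by \eqref{rv} and $s'\le C\ln h$. Jensen's inequality on this ball gives
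\[
W_\omega(x)\ge c\,h^{-2N}\e^{s\nu\cdot x-\omega(2h)}\ge c\,\e^{s\nu\cdot x-\Psi(s)} .
\]
For bounded $s$ the same bound follows by using $B(s\nu,1)$. Hence $|u|\le CW_\omega$.
\end{proof}

We finally express the result through the rate function $I$.

\begin{corollary}\label{cor:tau}
Assume Hypothesis 3, that $s\mapsto H(s\nu)$ is regular for one $\nu$, and that $|DH|\le H^m$ for some $m$ and all large $|p|$. Let $\tau:[0,\infty)\to(0,\infty)$ be non-increasing, with $\tau(r^2)\ge c\,\tau(r)$. Then $\exp I(x,\tau(|x|))$ defines a uniqueness class if and only if $\int^\infty\tau(r)\dd r/r=\infty$.
\end{corollary}

For compactly supported $\mu$, the two additional assumptions on $H$ are automatic. The bound on $DH$ holds whenever $\int\e^{\eps|y|\ln|y|}\dd\mu^1<\infty$ for some $\eps>0$. To see this, split the integral defining $DH(p)$ at $|y|=H(p)^{m-2}$, with $m$ large, and use $|p|\le C\ln H(p)$.

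\begin{proof}
Let $\omega(h)=\int_1^h\frac{\dd t}t\int_1^t\tau(r)\dd r$ for $h\ge1$, and $\omega=0$ elsewhere. The assumption on $\tau$ gives $\tau(h)\ge(\ln h)^{-C}$ and $\omega(h)\asymp h\tau(h)$ for large $h$. Put
\[
\Lambda(x)=I(x,\tau(|x|))=\sup_p\{p\cdot x-\tau(|x|)H(p)\}\ge0.
\]
By Theorem \ref{thm:aniso} it suffices to show that, for some $M$ and all large $|x|$,
\[
c\,W_{2M\omega}\le\e^\Lambda\le C\,W_{\omega/M}.
\]

We have $W_{2M\omega}(x)\le C\exp\sup_p\{p\cdot x-M\omega(H(p))\}$. If $H(p)\le|x|^4$ and $M$ is large, then $M\omega(H)\ge\tau(|x|)H-C$. If $H(p)>|x|^4$, then $p\cdot x\le CH^{1/4}\ln H\le\omega(H)$. This proves the first inequality.

For the second, let $p$ be the maximizer in $\Lambda(x)$, and let $h=H(p)$. Then $|x|=\tau(|x|)|DH(p)|\le h^{m+1}$. So $\tau(|x|)h\ge2\omega(h)/M$ if $M$ is large. Let $\theta=1/(|x|(1+|p|))$. For $q\in B((1-\theta)p,\theta)$ we have $H(q)\le h$ and $q\cdot x\ge p\cdot x-1$. This ball has volume at least $h^{-C}$. Hence
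\[
W_{\omega/M}(x)\ge h^{-C}\e^{p\cdot x-1-\omega(h)/M}\ge h^{-C}\e^{\omega(h)/M-1}\,\e^{\Lambda(x)}\ge c\,\e^{\Lambda(x)}.\qedhere
\]
\end{proof}

\section{Critical kernels}\label{s:exp}

We now take $N=1$, $A=B=0$ and $J(y)=|y|^{\alpha-1}\e^{-|y|}$, with $\alpha>0$. Then
\[
H(p)=\Gamma(\alpha)\big((1-p)^{-\alpha}+(1+p)^{-\alpha}-2\big),\qquad|\re p|<1,
\]
and $HH''/(H')^2\to1+1/\alpha$. So $H$ is regular exactly when $\alpha>1$. The next result shows that the restriction $\kappa<1$ in Theorem \ref{thm:test} cannot be relaxed.

\begin{theorem}\label{thm:crit}
Let $\Phi(x)=|x|-\varphi(|x|)$ satisfy Hypothesis 2, with $\varphi'(r)\to0$ as $r\to\infty$. Then $\e^\Phi$ defines a uniqueness class

\noindent{\rm(i)} for $\alpha>1$, if and only if $\int^\infty\varphi'(r)^{\alpha+1}\dd r=\infty$;

\noindent{\rm(ii)} for $\alpha=1$, if and only if $\int^\infty\varphi(r)\,r^{-3/2}\dd r=\infty$;

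\noindent{\rm(iii)} for $\alpha<1$, always.
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{thm:test}. For the other parts we use Theorem \ref{thm:main}, and by symmetry we only consider $S^+$. Put $Q=\re H-\Psi$, $z=1/(1-p)$ and $X=\re z$. The image of $S^+$ lies in $\{X>0\}$ and contains $\{X>1\}$.

\textsc{Case} $\alpha<1$. We have $Q\le\Gamma(\alpha)(|z|^\alpha-1)-\Psi$. So $Q_+$ tends to zero at every finite boundary point of the image of $S^+$. Any $v$ satisfying \eqref{crit} therefore extends by zero to a subharmonic function of $z\in\C$. It vanishes for $X\le0$ and is $O(|z|^\alpha)$. By the Phragm\'en--Lindel\"of theorem in a half-plane, $v=0$.

\textsc{Case} $\alpha=1$. Here $X-2\le\re H\le X-1$ and $1-s=X/|z|^2$, so that
\[
X-\Psi(s)=\inf_{r\ge0}\big\{X(1+r/|z|^2)-\varphi(r)\big\}.
\]
Let $g(\xi)=\varphi(\xi^2)$. The function $\varphi$ is concave and non-decreasing with $\varphi(0)=0$, so $\varphi(r)\le(1+r/|z|^2)g(|z|)$. This inequality and the choice $r=|z|^2$ give
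\[
(X-2-g(|z|))_+\le Q_+\le(2X-g(|z|))_+ .
\]
The integral in (ii) converges exactly when $\int^\infty g(\xi)\xi^{-2}\dd\xi$ does.

If it converges, take $v=(X-2-4P[g(|\cdot|)])_+$. It satisfies \eqref{crit} by \eqref{poisson}. It is not zero, because $P[g(|\cdot|)]=o(X)$ along the real axis.

Conversely, let $v$ satisfy \eqref{crit}, with $v(z_0)>0$. It vanishes for $X\le1$, so it extends by zero to a subharmonic function on $\C$. Run a Brownian motion from $z_0$ until it leaves $\{2X>g(|z|)\}$, and call $Z$ the exit point. Its real part is a nonnegative martingale, so
\[
\E\,g(|Z|)=2\,\E\re Z\le2\re z_0 .
\]
Let $R>|z_0|$. Since $v\le2R$ on the circle $|z|=R$, the motion reaches this circle before exiting with probability at least $v(z_0)/2R$. From there it hits the imaginary axis before $\{|z|\le R/2\}$ with probability at least an absolute constant. Thus $\Prob(|Z|>R/2)\ge c/R$. It follows that $\int^\infty\xi^{-1}\dd g(\xi)<\infty$, which means that $\int^\infty g(\xi)\xi^{-2}\dd\xi<\infty$.
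\end{proof}

\section{Further results and comments}\label{s:further}

\subsection{Explicit thresholds}

Table \ref{tab} is obtained by substitution in Theorems \ref{thm:test} and \ref{thm:crit}. The weights are given for large $r=|x|$, up to an additive constant. The third line uses $H'(s)\asymp s^{-(N+1)/2}\e^{\rho s}$, and the fourth uses $H'(s)\asymp s\,\e^{s^2/4}$. In the third line the threshold depends on the dimension, unlike for the heat equation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
\textbf{Operator or kernel}&$\Phi(r)$&\textbf{Uniqueness iff}\\
\hline
$\Delta$&$r^2(\ln r)^\theta$&$\theta\le1$\\
$\mu=\delta_1+\delta_{-1}$, $N=1$&$r(\ln r+\theta\ln\ln r)$&$\theta\le1$\\
$J=\one_{\{|y|\le\rho\}}$&$\rho^{-1}r(\ln r+\theta\ln\ln r)$&$\theta\le(N+3)/2$\\
$J=\e^{-|y|^2}$&$2r(\ln r+\theta\ln\ln r)^{1/2}$&$\theta\le1/2$\\
$J=|y|^{\alpha-1}\e^{-|y|}$, $\alpha>1$, $N=1$&$r-\big(r^\alpha(\ln r)^{-\theta}\big)^{1/(\alpha+1)}$&$\theta\le1$\\
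$J=\e^{-|y|}$, $N=1$&$r-\big(r(\ln r)^{-\theta}\big)^{1/2}$&$\theta\le2$\\
\hline
\end{tabular}
\caption{Uniqueness in the class $|u|\le C\e^{\Phi}$.}\label{tab}
\end{table}

\subsection{Nonnegative solutions}

The non-zero null solutions built above must all change sign. Let $\pi_t$ be the law at time $t$ of the L\'evy process $Y$ generated by $\cL$, and let $P_tf(x)=\int f(x+y)\dd\pi_t(y)$.

\begin{theorem}\label{thm:widder}
Let $\cL$ be any L\'evy operator on $\R^N$, with no moment condition. Every nonnegative solution on $\R^N\times[0,T]$ satisfies $u(\cdot,t)=P_tu(\cdot,0)$ almost everywhere, for each $t<T$. In particular, it is determined by its initial data.
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{super}
P_su(\cdot,t)\le u(\cdot,t+s),\qquad0<t<t+s<T .
\end{equation}
Indeed, let $\tilde u$ be a space-time mollification of $u$. By It\^o's formula, $r\mapsto\tilde u(x+Y_r,t+s-r)$ is a nonnegative local martingale, hence a supermartingale. This gives \eqref{super} for $\tilde u$, and Fatou's lemma gives it for $u$.

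Fix $0<t_1<t_1+\eps<T$ and $0\le\phi\in C_c^\infty$. The function $\psi(\cdot,t)=\phi*\pi_{t_1-t}$ solves $\psi_t+\cL^*\psi=0$. Let $\eta_R=\eta(\cdot/R)$, where $\eta$ is a smooth, radially non-increasing cut-off equal to $1$ near the origin. Testing the equation with $\eta_R\psi$, we get
\begin{equation}\label{dual}
\int u(\cdot,t_1)\,\eta_R\phi-\int u(\cdot,0)\,\eta_R\psi(\cdot,0)=\int_0^{t_1}\!\!\int u\,\big(\cL^*(\eta_R\psi)-\eta_R\cL^*\psi\big).
\end{equation}
The commutator on the right tends to zero pointwise as $R\to\infty$. By \eqref{split}, for $R\ge1$ it is bounded by $C(\one_K+\one_K*\mu^1)*\pi_{t_1-t}$, where $K$ is a fixed ball.

Consider the events that $Y$ makes no jump, or exactly one jump, of size at least $1$ before time $\eps$. They give $\pi_\eps\ge c\,(\delta_0+\mu^1)*\pi^0$, where $\pi^0$ is the law at time $\eps$ of the process with those jumps removed. So $\one_K+\one_K*\mu^1\le C\,\one_{K'}*\pi_\eps$ for a larger ball $K'$. The commutator is therefore bounded by $C\,\one_{K'}*\pi_{t_1+\eps-t}$. By \eqref{super},
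\[
\int u(\cdot,t)\,(\one_{K'}*\pi_{t_1+\eps-t})\le\int_{K'}u(\cdot,t_1+\eps)<\infty .
\]
By dominated convergence, the right-hand side of \eqref{dual} tends to zero. Monotone convergence on the left then gives $\int u(\cdot,t_1)\phi=\int\phi\,P_{t_1}u(\cdot,0)$.
\end{proof}

\subsection{Cases left open}

For $N\ge2$ without isotropy, our necessary and sufficient conditions concern weights adapted to $H$ and need one regular direction. We have no analogue of Theorem \ref{thm:main} for arbitrary convex weights in that setting. For variable coefficients we have proved only the uniqueness half. If $\mu$ has no exponential moment, Hypothesis 2 cannot hold, and of our results only Theorem \ref{thm:widder} applies.

\end{document}
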